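\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\title[A pigeonhole proof of anomalous decay]
{A pigeonhole proof of anomalous heat-kernel decay among random
conductances with polynomial tail}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the discrete-time random walk on $\Z^d$ among i.i.d.\
conductances in $(0,1]$ whose law has a power tail of exponent $\gamma$ at
zero. Boukhadra proved that, for $d\ge5$, its return probability is almost
surely at least of order $n^{-2-\delta}$, where $\delta\to0$ as $\gamma\to0$.
We give a short proof in which the pigeonhole principle selects a single trap
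from the environment alone. It needs neither the annealed law nor percolation
estimates, and it lowers the original exponent $\delta$ from $d(4d-2)\gamma$
to $2(4d-2)\gamma$, up to logarithms. We also derive his companion upper bound
for large $\gamma$ directly by Nash's method.

\medskip\noindent
\textit{\textbf{Keywords}}: Random walk, Random conductances, Heat kernel,
Traps, Nash inequality.
\end{abstract}

\maketitle

\section{Introduction and results}

The aim of this note is to give a simpler proof of Boukhadra's theorem
\cite[Theorem~1.2]{B1} that a polynomial tail of the conductances at zero can
make the heat kernel decay anomalously. We also reprove the second result of
that paper, which says that the decay is nearly standard when the tail is
light. Both proofs are self-contained.

Give each nearest-neighbor bond $b=\{x,y\}$ of $\Z^d$ a conductance
$\omega_b=\omega_{xy}$. Under the law $\Q$ the conductances are i.i.d.\ and,
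for some $\gamma>0$,
\begin{equation}\label{tail}
0<\omega_b\le1,\qquad \Q(\omega_b\le a)\sim a^\gamma
\quad\text{as }a\downarrow0.
\end{equation}
The walk $(X_n)_{n\ge0}$ in the environment $\omega$ jumps between neighbors
with probabilities
\[
P_\omega(x,y)=\frac{\omega_{xy}}{\pi_\omega(x)},\qquad
\pi_\omega(x)=\sum_{y\sim x}\omega_{xy}.
\]
It is reversible with respect to $\pi_\omega$, and $\pi_\omega\le 2d$.

The return probability $P^{2n}_\omega(0,0)$ has the standard order $n^{-d/2}$
for uniformly elliptic conductances (Delmotte \cite{Del}) and on supercritical
percolation clusters (Mathieu and Remy \cite{MR}, Barlow \cite{Bar}). Small
conductances can change this. Fontes and Mathieu \cite{FM} found a slower decay
of the averaged return probability in a related model. Berger, Biskup, Hoffman
and Kozma \cite{BBHK} showed that, for bounded i.i.d.\ conductances in $d\ge5$,
one always has $P^{2n}_\omega(0,0)=o(n^{-2})$ almost surely. They also
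constructed laws that nearly attain this bound, with tails at zero heavier than
any power.

Boukhadra \cite[Theorem~1.2]{B1} then proved that power tails suffice. Under
\eqref{tail} and for $d\ge5$, almost surely,
\begin{equation}\label{old}
P^{2n}_\omega(0,0)\ge \frac{C(\omega)}{n^{2+\delta(\gamma)}}
\quad\text{for all }n\ge1,
\qquad\text{where }\delta(\gamma)\xrightarrow[\gamma\to0]{}0 .
\end{equation}
His proof allows any $\delta(\gamma)>d(4d-2)\gamma$. Our main result, proved in
Section~\ref{anomalous}, contains this statement together with its exponent.

\begin{theorem}\label{lower}
Let $d\ge2$ and assume \eqref{tail}. For $\Q$-almost every $\omega$ there is
$C(\omega)>0$ such that
\begin{equation}\label{new}
P^{2n}_\omega(0,0)\ge
\frac{C(\omega)}{n^{2+2(4d-2)\gamma}\,\log^2(n+1)}
\qquad\text{for all }n\ge1.
\end{equation}
In particular, \eqref{old} holds with any $\delta(\gamma)>2(4d-2)\gamma$ that
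tends to zero with $\gamma$, for instance $\delta(\gamma)=8d\gamma$.
\end{theorem}

\begin{remark}
(1) By \eqref{new}, the decay is anomalous whenever $d\ge5$ and
$\gamma<\frac{d-4}{8(2d-1)}$. We do not claim that this range, or the exponent
in \eqref{new}, is optimal.

(2) Boukhadra returned to \eqref{old} in two later papers, both for
$(4d-2)\gamma<1/2$. In \cite{B3} he obtains any $\delta>(d-1)(4d-2)\gamma$.
The preprint \cite{B4} states the bound for any $\delta>(4d-2)\gamma$, which
would be stronger than \eqref{new}. We have not been able to verify its last
step, where reversibility is applied at sites that depend on the trajectory.
Both arguments keep the trap-finding scheme of \cite{B1} and add exit-time
estimates based on heat-kernel bounds for percolation clusters.
\end{remark}

The second result, proved in Section~\ref{standard}, is
\cite[Theorem~1.4]{B1}. The error term given there is $4d^2/\gamma$, for
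$\gamma>8d$.

\begin{theorem}\label{upper}
Let $d\ge2$ and assume \eqref{tail}. Then, $\Q$-almost surely,
\[
\limsup_{n\to\infty}\ \sup_{x\in\Z^d}\frac{\log P^n_\omega(0,x)}{\log n}
\le-\frac d2+\frac{d(d+4)}{2\gamma}.
\]
\end{theorem}

Sharper upper bounds have since been obtained by longer arguments in
\cite{B2} and by Boukhadra, Kumagai and Mathieu \cite{BKM}. We include
Theorem~\ref{upper} so that both results of \cite{B1} have short proofs.

Below, $P^\omega_x$ is the law of the walk started at $x$ in the fixed
environment $\omega$. The letters $c,c'$ denote positive constants that depend
only on $d$ and $\Q$ and may change from line to line.

\section{Anomalous heat-kernel decay}\label{anomalous}

This section contains the proof of Theorem~\ref{lower}.

The slow decay comes from the traps of \cite{BBHK}: a strong bond surrounded by
bonds of conductance about $1/n$. Entering one costs a factor $1/n$, and
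staying there for $n$ steps costs only a constant. Under \eqref{tail} the
nearest trap is polynomially far from the origin, so the difficulty is to reach
it with a probability that is not too small.

The solution in \cite{B1} is to follow the walk and look for a trap each time
it reaches the boundary of a larger box. The trap found in this way depends on
the trajectory. One therefore has to work under the joint (annealed) law of the
walk and the environment, transfer the estimate to a fixed environment,
decompose according to the rank and position of the trap, and apply the
Cauchy--Schwarz inequality over a box that contains all these positions.

These four steps disappear if the trap depends on $\omega$ only. We grow a set
of blocks, always adding the block through which the walk is most likely to
leave. A union of $k$ blocks has at most $2dk$ neighboring blocks, whatever its
shape, so insisting on this one exit loses only a factor $2dk$. From \cite{B1}
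we keep the observation that the exit from a set reveals nothing about the
bonds beyond it. The pattern at the center of our blocks is the version of the
trap used by Biskup and Boukhadra \cite{BiBo}.

\medskip
Fix $n\ge1$. Partition $\Z^d$ into the \emph{blocks} $B=v+\{0,1,2,3\}^d$,
$v\in4\Z^d$. In such a block, put $y=v+(1,1,\dots,1)$ and
$z=v+(2,1,\dots,1)$. All neighbors of $y$ and $z$ belong to $B$. Fix
$\xi\in(0,1]$ with $\Q(\omega_b\ge\xi)>0$, and call $B$ a \emph{trap} if
\begin{enumerate}
\item the $4d-2$ bonds with exactly one endpoint in $\{y,z\}$ have conductance
in $(1/n,2/n]$;
\item all other bonds with both endpoints in $B$ have conductance at least
$\xi$.
\end{enumerate}
Every block has the same probability $q_n$ of being a trap. By \eqref{tail},
$\Q(1/n<\omega_b\le2/n)\sim(2^\gamma-1)n^{-\gamma}$, and so
\begin{equation}\label{qn}
q_n\ge c\,n^{-(4d-2)\gamma}\qquad\text{for all large }n.
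\end{equation}

\begin{lemma}\label{hold}
Let $\theta=(\xi/2d)^{2d}e^{-4d/\xi}$. If $B$ is a trap and $x\in B$, then
\[
P^\omega_x(X_0,\dots,X_n\in B)\ge\theta/n.
\]
\end{lemma}

\begin{proof}
A shortest lattice path from $x$ to $\{y,z\}$ stays in $B$ and has at most $2d$
bonds, of which only the last can have conductance below $\xi$. The walk
follows it with probability at least $(\xi/2d)^{2d}/n$. It then crosses the
bond $\{y,z\}$ $n$ times in a row with probability at least
$(1+\frac{4d}{\xi n})^{-n}\ge e^{-4d/\xi}$.
\end{proof}

We now choose the blocks. Let $B_0$ be the block of the origin. Given
$B_0,\dots,B_{k-1}$, let $A_k$ be their union and let
$T_k=\inf\{j\ge0:X_j\notin A_k\}$. Among the blocks outside $A_k$ and adjacent
to it, let $B_k$ be the one that maximizes
\[
h_k(B)=P^\omega_0(T_k\le n,\ X_{T_k}\in B),
\]
with ties broken lexicographically. There are at most $2dk$ candidates, so
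\begin{equation}\label{pigeon}
P^\omega_0(T_k\le n)\le 2dk\,h_k(B_k).
\end{equation}
The sequence $(B_k)$ is a function of $\omega$ and $n$ alone.

\begin{lemma}\label{search}
For every $k\ge1$,
\[
\Q(\text{none of }B_1,\dots,B_k\text{ is a trap})=(1-q_n)^k.
\]
\end{lemma}

\begin{proof}
Fix distinct blocks $D_1,\dots,D_k$ other than $B_0$. Let $F$ be the event that
$B_j=D_j$ for $1\le j\le k$ and that none of $D_1,\dots,D_{k-1}$ is a trap. The
law of the walk up to and including its exit from a given set depends only on
the bonds with an endpoint in that set. Hence $F$ depends only on the bonds
with an endpoint in $B_0\cup D_1\cup\dots\cup D_{k-1}$. None of these has both
endpoints in $D_k$, so
\[
\Q(F\cap\{D_k\text{ is not a trap}\})=(1-q_n)\,\Q(F).
\]
Sum over $D_1,\dots,D_k$ and use induction on $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
For large $n$ let $K_n=\lceil 2q_n^{-1}\log n\rceil$, so that
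$(1-q_n)^{K_n}\le n^{-2}$. By Lemma~\ref{search} and the Borel--Cantelli lemma,
for almost every $\omega$ and all large $n$, some $B_k$ with $1\le k\le K_n$ is
a trap. Fix such $\omega$, $n$ and $k$, and set $M=\max_xP^n_\omega(0,x)$.

The set $A_k$ has $4^dk$ sites, so
\[
P^\omega_0(T_k>n)\le P^\omega_0(X_n\in A_k)\le 4^dkM.
\]
Lemma~\ref{hold} and the strong Markov property at $T_k$ give
\[
\frac\theta n\,h_k(B_k)\le P^\omega_0(X_n\in B_k)\le4^dM.
\]
Combining these two bounds with \eqref{pigeon}, we get
\[
1=P^\omega_0(T_k>n)+P^\omega_0(T_k\le n)
\le4^dkM\Bigl(1+\frac{2dn}{\theta}\Bigr).
\]
Thus $M\ge c/(nK_n)$. If $x$ is a site where the maximum $M$ is attained,
reversibility gives
\[
P^{2n}_\omega(0,0)\ge P^n_\omega(0,x)P^n_\omega(x,0)
=\frac{\pi_\omega(0)}{\pi_\omega(x)}\,M^2
\ge\frac{c\,\pi_\omega(0)}{n^2K_n^2}.
\]
By \eqref{qn}, this is \eqref{new} for all large $n$. Since
$P^{2n}_\omega(0,0)>0$ for every $n$, the finitely many remaining values are
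covered by decreasing $C(\omega)$.
\end{proof}

\section{Standard heat-kernel decay}\label{standard}

We turn to Theorem~\ref{upper}. As in \cite{B1}, the only information we use
about the environment is the smallest conductance within reach of the walk. In
\cite{B1} this is combined with the Morris--Peres bound \cite{MP} and an
isoperimetric inequality for the two-step chain on the even sites. We use
instead the classical method of Nash \cite{Nash,CKS}, and deal with periodicity
by adding the kernels at two consecutive times.

Let $\|\cdot\|_p$ be the $\ell^p$ norm for counting measure on $\Z^d$, and let
$\|\nabla f\|_2^2=\sum_{\{y,z\}}(f(y)-f(z))^2$, the sum being over bonds. The
first lemma is Nash's inequality. We recall its well-known proof by averaging
over translations, in the manner of Coulhon and Saloff-Coste \cite{CSC}.

\begin{lemma}\label{nash}
For every finitely supported $f\ge0$ on $\Z^d$,
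\[
\|f\|_2^{1+2/d}\le3d\,\|f\|_1^{2/d}\,\|\nabla f\|_2.
\]
\end{lemma}

\begin{proof}
Assume $f\not\equiv0$. Put $\rho=(\|f\|_1/\|f\|_2)^{2/d}\ge1$ and
$r=\lceil2\rho\rceil\le3\rho$. The nonnegative numbers
$S(v)=\sum_yf(y)f(y+v)$, $v\in\Z^d$, add up to $\|f\|_1^2$. So some
$v\in\{0,\dots,r-1\}^d$ has $S(v)\le r^{-d}\|f\|_1^2\le\frac12\|f\|_2^2$. This
$v$ is a sum of at most $dr$ unit vectors, and therefore
\[
\|f\|_2^2\le2\|f\|_2^2-2S(v)=\|f(\cdot+v)-f\|_2^2
\le(3d\rho)^2\|\nabla f\|_2^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{elliptic}
If $0<a\le\omega_b\le1$ for every bond $b$, then
\[
P^n_\omega(x,y)\le c\,a^{-2-d/2}\,n^{-d/2}
\qquad\text{for all }x,y\in\Z^d\text{ and }n\ge2.
\]
\end{lemma}

\begin{proof}
Let $\langle\cdot,\cdot\rangle$ be the scalar product of $\ell^2(\pi_\omega)$,
for which $P_\omega$ is self-adjoint. Put
$u_k=u_k^x=P^k_\omega(x,\cdot)/\pi_\omega(\cdot)$ and
$m_k=\langle u_k,u_k\rangle>0$. By reversibility $P_\omega u_k=u_{k+1}$, so
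$\langle u_k,u_{k+2}\rangle=m_{k+1}$. By parity $\langle u_k,u_{k+1}\rangle=0$
for every $k$. Hence $f=u_k+u_{k+1}$ satisfies
\begin{align*}
a\|\nabla f\|_2^2&\le\sum_{\{y,z\}}\omega_{yz}(f(y)-f(z))^2
=\langle f,f-P_\omega f\rangle\\
&=\langle u_k+u_{k+1},u_k-u_{k+2}\rangle=m_k-m_{k+1}.
\end{align*}
Since $2da\le\pi_\omega\le2d$, we have $\|f\|_1\le1/a$ and
$\|f\|_2^2\ge m_k/(2d)$. Lemma~\ref{nash} now gives
$m_k-m_{k+1}\ge c\,a^{1+4/d}m_k^{1+2/d}$. By convexity of $t\mapsto t^{-2/d}$,
\[
m_{k+1}^{-2/d}-m_k^{-2/d}\ge\tfrac2d\,m_k^{-1-2/d}(m_k-m_{k+1})
\ge c\,a^{1+4/d}.
\]
Summing, we obtain $m_k\le c'a^{-2-d/2}k^{-d/2}$ for all $k\ge1$, uniformly in
$x$. To conclude, take $j=\lfloor n/2\rfloor$ and apply the Cauchy--Schwarz
inequality to
$P^n_\omega(x,y)=\pi_\omega(y)\langle u^x_j,u^y_{n-j}\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Fix $s>d/\gamma$, and let $|b|\ge1$ be the larger of the sup-norms of the
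endpoints of $b$. By \eqref{tail},
\[
\sum_b\Q(\omega_b\le|b|^{-s})\le c\sum_{r\ge1}r^{d-1-s\gamma}<\infty.
\]
By the Borel--Cantelli lemma and the positivity of the conductances, there is
almost surely $\kappa=\kappa(\omega)\in(0,1]$ such that
$\omega_b\ge\kappa|b|^{-s}$ for all $b$. Now $P^n_\omega(0,\cdot)$ depends only
on the bonds with $|b|\le n$, so we may reset all other conductances to $1$.
Lemma~\ref{elliptic} with $a=\kappa n^{-s}$ then gives
\[
\sup_xP^n_\omega(0,x)\le c\,\kappa^{-2-d/2}\,n^{-d/2+s(d+4)/2},
\qquad n\ge2.
\]
Take logarithms, let $n\to\infty$, and then let $s\downarrow d/\gamma$ along a
sequence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bar} M.~T. Barlow, Random walks on supercritical percolation
clusters, \emph{Ann. Probab.} \textbf{32} (2004), 3024--3084.

\bibitem{BBHK} N.~Berger, M.~Biskup, C.~E. Hoffman and G.~Kozma, Anomalous
heat-kernel decay for random walk among bounded random conductances,
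\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{44} (2008), 374--392.

\bibitem{BiBo} M.~Biskup and O.~Boukhadra, Subdiffusive heat-kernel decay in
four-dimensional i.i.d.\ random conductance models, \emph{J. Lond. Math. Soc.}
\textbf{86} (2012); arXiv:1010.5542.

\bibitem{B1} O.~Boukhadra, Heat-kernel estimates for random walk among random
conductances with heavy tail, \emph{Stochastic Process. Appl.} \textbf{120}
(2010); arXiv:0812.2669.

\bibitem{B2} O.~Boukhadra, Standard spectral dimension for the polynomial lower
tail random conductances model, \emph{Electron. J. Probab.} \textbf{15} (2010),
2069--2086.

\bibitem{B3} O.~Boukhadra, On heat kernel decay for the random conductance
model, \emph{Statist. Probab. Lett.} \textbf{133} (2018); arXiv:1710.00168.

\bibitem{B4} O.~Boukhadra, Anomalous heat kernel for random walks in random
environments of conductances, arXiv:1603.06323.

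\bibitem{BKM} O.~Boukhadra, T.~Kumagai and P.~Mathieu, Harnack inequalities and
local central limit theorem for the polynomial lower tail random conductance
model, \emph{J. Math. Soc. Japan} \textbf{67} (2015); arXiv:1308.1067.

\bibitem{CKS} E.~A. Carlen, S.~Kusuoka and D.~W. Stroock, Upper bounds for
symmetric Markov transition functions, \emph{Ann. Inst. H. Poincar\'e Probab.
Statist.} \textbf{23} (1987), 245--287.

\bibitem{CSC} T.~Coulhon and L.~Saloff-Coste, Isop\'erim\'etrie pour les
groupes et les vari\'et\'es, \emph{Rev. Mat. Iberoamericana} \textbf{9} (1993),
293--314.

\bibitem{Del} T.~Delmotte, Parabolic Harnack inequality and estimates of Markov
chains on graphs, \emph{Rev. Mat. Iberoamericana} \textbf{15} (1999), 181--232.

\bibitem{FM} L.~R.~G. Fontes and P.~Mathieu, On symmetric random walks with
random conductances on $\Z^d$, \emph{Probab. Theory Related Fields}
\textbf{134} (2006), 565--602.

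\bibitem{MR} P.~Mathieu and E.~Remy, Isoperimetry and heat kernel decay on
percolation clusters, \emph{Ann. Probab.} \textbf{32} (2004), 100--128.

\bibitem{MP} B.~Morris and Y.~Peres, Evolving sets, mixing and heat kernel
bounds, \emph{Probab. Theory Related Fields} \textbf{133} (2005), 245--266.

\bibitem{Nash} J.~Nash, Continuity of solutions of parabolic and elliptic
equations, \emph{Amer. J. Math.} \textbf{80} (1958), 931--954.

\end{thebibliography}

\end{document}
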